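\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\D}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ent}{\mathrm{Ent}}
\newcommand{\tc}{\mathrm{TC}}
\newcommand{\len}{\mathrm{Length}}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Entropy and total curvature of ancient flows]{A short proof of the equivalence of entropy and total curvature bounds for ancient curve shortening flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

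\begin{document}

\begin{abstract}
Su and Zhao proved that an ancient complete embedded curve shortening flow in the plane has finite entropy exactly when it has finite total curvature.
We give an elementary proof, based on two integral estimates with cut-off functions.
It uses neither tangent flows nor Sturm's theory.
As an application, we extend the theorem to immersed curves in any codimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $\LL$ be $\R$ or $\mathbb{S}^1$, and let $I\subset\R$ be an interval. A \emph{curve shortening flow} (CSF) is a smooth map $\ga:\LL\times I\to\R^2$ such that each $\ga(\cdot,t)$ is an immersion and
\begin{equation}
    \ga_t=\ga_{ss}=\bk=\ka\bn .
\end{equation}
Here $s$ is arc length, $\bt=\ga_s$ and $\bn$ are the unit tangent and normal, and $\ka$ is the signed curvature. We write $M_t=\ga(\LL,t)$ and $\cM=\{M_t\}_{t\in I}$. The flow is \emph{ancient} if $I$ is unbounded below. It is \emph{complete} if $\LL=\mathbb{S}^1$, or if $\LL=\R$ and both ends of every $M_t$ have infinite length. Lengths and integrals on immersed curves are counted with multiplicity.

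The \emph{entropy} \cite{MM09,CM12} of a curve $\Gamma$ is
\begin{equation}
    \ent[\Gamma]=\sup_{x_0\in\R^2,\ \lambda>0}F_{x_0,\lambda}[\Gamma],
    \qquad
    F_{x_0,\lambda}[\Gamma]=\frac{1}{\sqrt{4\pi\lambda}}\int_\Gamma e^{-\frac{|x-x_0|^2}{4\lambda}}\,ds,
\end{equation}
and its \emph{total curvature} is $\int_\Gamma|\ka|\,ds$. Both are unchanged by translations and dilations. For a flow we set
\begin{equation}
    \ent[\cM]=\sup_{t\in I}\ent[M_t],
    \qquad
    \tc[\cM]=\sup_{t\in I}\int_{M_t}|\ka|\,ds .
\end{equation}

The entropy of a single curve does not control its total curvature, as the sine curve shows. Su and Zhao discovered that ancient flows behave differently.

\begin{theorem}[{\cite[Theorem 1.1]{SZ24}}]\label{thm: equivalence}
For an ancient complete smooth embedded CSF $\cM$, the conditions $\tc[\cM]<\infty$ and $\ent[\cM]<\infty$ are equivalent.
\end{theorem}

The purpose of this note is to give a short proof of the following statement, which contains Theorem~\ref{thm: equivalence}.

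\begin{theorem}\label{thm: main}
There is a numerical constant $C$ such that every ancient complete smooth CSF $\cM$, embedded or not, satisfies
\begin{equation}\label{eq: main}
    2\,\ent[\cM]-2\ \le\ \tc[\cM]\ \le\ C\,\ent[\cM].
\end{equation}
\end{theorem}

The difficulty lies in bounding the total curvature. The proof in \cite{SZ24} starts from the sheeting theorem of Choi--Seo--Su--Zhao \cite[Theorem 3.3]{CSSZ24}, which describes an embedded finite-entropy flow as $t\to-\infty$. Sturm's theory \cite{Ang88} then bounds the number of extrema of distance functions, a point selection argument bounds the number of parallel tangents, and the area formula finishes the proof. That route also yields the explicit bounds $(2m-1)\pi$ for non-compact curves and $(2m+1)\pi$ for closed curves, where $m=\ent[\cM]$ \cite[Theorem 3.7]{SZ24}. We do not recover these particular constants, which play no role in Theorem~\ref{thm: equivalence}. More recently, Choi--Seo--Su--Zhao \cite{CSSZ26} classified embedded ancient flows of finite entropy by a much longer analysis, again building on \cite{CSSZ24}.

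Our argument needs no information on the shape of the flow. We localize the monotonicity of total curvature to a ball of radius $R$ and a time interval of length $R^2$. The cut-off function produces an error of order $R^{-1}\iint(\ka^2+R^{-2})\,ds\,dt$. Since $\ka^2$ is the rate at which length is lost, and the ball holds length at most of order $R\,\ent[\cM]$, this error is at most of order $\ent[\cM]$. For an ancient flow we may then let $R\to\infty$.

The individual ingredients are classical. The monotonicity of total curvature for closed curves, including space curves, can be found in Altschuler \cite{Alt91}. Perelman \cite[Section 2]{Per03} used it together with the decay of length, and the regularization $\sqrt{\varepsilon^2+\ka^2}$ appears in that context in Morgan--Tian \cite{MT15}. The local bound for $\iint\ka^2$ goes back to Brakke \cite{Bra78}; see also \cite{Eck04}. The first inequality in \eqref{eq: main} comes from the usual first variation argument for density ratios \cite[Section 17]{Sim83}. Our contribution is the local estimate in Proposition~\ref{prop: local} and its use for Theorem~\ref{thm: equivalence}. Apart from the evolution equations \eqref{eq: evolution}, everything we need is proved below.

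The note has three further sections. Section~\ref{sec: prelim} contains a pointwise inequality (Lemma~\ref{lem: pointwise}) and the local $L^2$ bound for the curvature (Lemma~\ref{lem: energy}). The two inequalities in \eqref{eq: main} are proved in Sections~\ref{sec: easy} and~\ref{sec: hard}, respectively. Section~\ref{sec: codim} treats curves in $\R^n$.

\section{Preliminaries}\label{sec: prelim}

We denote the parameter on $\LL$ by $p$ and put $v=|\ga_p|$, so that $ds=v\,dp$ and $\pa_s=v^{-1}\pa_p$. Time derivatives are taken at fixed $p$. A function on $\R^2$ is regarded as a function of $(p,t)$ by composing with $\ga$. The open ball of radius $r$ about the origin is $B_r$.

\subsection{Evolution equations}

Every CSF satisfies the pointwise identities \cite[Section 3.1]{GH86}
\begin{equation}\label{eq: evolution}
    v_t=-\ka^2v,\qquad \ka_t=\ka_{ss}+\ka^3 .
\end{equation}

\begin{lemma}[regularized total curvature]\label{lem: pointwise}
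The function $f=\sqrt{1+\ka^2}$ satisfies $(fv)_t\le f_{ss}\,v$.
\end{lemma}

\begin{proof}
Differentiating $f^2=1+\ka^2$ gives
\[
    ff_t=\ka\ka_{ss}+\ka^4,\qquad ff_{ss}=\ka\ka_{ss}+\ka_s^2-f_s^2,\qquad |f_s|=\frac{|\ka\ka_s|}{f}\le|\ka_s| .
\]
Hence $f(f_t-f_{ss})\le\ka^4\le\ka^2f^2$, and so $(fv)_t=(f_t-\ka^2f)v\le f_{ss}\,v$.
\end{proof}

\subsection{Flows with a local length bound}

Part (b) of the next lemma will justify integration by parts on non-compact curves. Thanks to it, we need not assume bounded curvature or properness in spacetime.

\begin{lemma}[local $L^2$ bound]\label{lem: energy}
Let $\{M_t\}_{t\in[0,1]}$ be a complete CSF with $\len(M_t\cap B_3)\le D<\infty$ for all $t\in[0,1]$. Then the following hold.
\begin{enumerate}
    \item[$(a)$] $\displaystyle\int_0^1\!\!\int_{M_t\cap B_2}\ka^2\,ds\,dt\le 18D$.
    \item[$(b)$] If $\LL=\R$, then every half-line in $\R$ contains a point $p$ such that $\ga(p,t)\notin B_2$ for all $t\in[0,1]$.
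\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\zeta\in C_c^\infty(B_3)$ with $0\le\zeta\le1$, $\zeta=1$ on $B_2$, and $|\D\zeta|\le2$. By \eqref{eq: evolution} and Young's inequality,
\[
    (\zeta^2v)_t=\big(2\zeta\langle\D\zeta,\bk\rangle-\ka^2\zeta^2\big)v\le\big(2|\D\zeta|^2-\tfrac12\ka^2\zeta^2\big)v .
\]
Integrating in time at fixed $p$, we obtain for every $t\in[0,1]$
\begin{equation}\label{eq: G}
    (\zeta^2v)(p,t)+\frac12\int_0^t\ka^2\zeta^2v\,dt'
    \ \le\ G(p):=(\zeta^2v)(p,0)+2\int_0^1|\D\zeta|^2v\,dt' .
\end{equation}
Tonelli's theorem and the length bound give $\int_\LL G\,dp\le D+8D$. Thus (a) follows by integrating \eqref{eq: G} over $\LL$ with $t=1$.

For (b), note that $v(\cdot,1)$ has infinite integral over every half-line by completeness, whereas $G$ is integrable. So every half-line contains a point $p$ with $G(p)<v(p,1)$. Since $v$ is non-increasing in time, \eqref{eq: G} gives $(\zeta^2v)(p,t)<v(p,1)\le v(p,t)$ for all $t\in[0,1]$. Therefore $\zeta(\ga(p,t))<1$, which forces $\ga(p,t)\notin B_2$.
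\end{proof}

\section{Proof of the main theorem}

\subsection{Total curvature controls entropy}\label{sec: easy}

This direction concerns a single curve; compare \cite[Theorem 3.3]{SZ24}.

\begin{theorem}[entropy bound]\label{thm: entropy bound}
Every connected immersed $C^2$ curve $\Gamma$ satisfies
\[
    \ent[\Gamma]\le1+\frac12\int_\Gamma|\ka|\,ds .
\]
\end{theorem}

\begin{proof}
After a translation and a dilation, it suffices to bound $F_{0,1}[\Gamma]$. Put
\[
    g(r)=\frac{e^{-r^2/4}}{\sqrt{4\pi}},\qquad h(r)=\int_0^1g(\sigma r)\,d\sigma,\qquad X(x)=h(|x|)\,x .
\]
The vector field $X$ is smooth, and $|X|\le\frac12$ because $rh(r)=\int_0^rg$. Its derivative is symmetric, with eigenvalue $(rh)'=g$ in the radial direction and $h\ge g$ in the orthogonal direction. Hence $\langle X_s,\bt\rangle\ge g(|x|)$ along $\Gamma$. For any compact arc $\Gamma'$ of $\Gamma$, integration by parts gives
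\[
    F_{0,1}[\Gamma']\le\int_{\Gamma'}\langle X_s,\bt\rangle\,ds
    =\langle X,\bt\rangle\Big|_{\pa\Gamma'}-\int_{\Gamma'}\langle X,\bk\rangle\,ds
    \le1+\frac12\int_\Gamma|\ka|\,ds .
\]
Now let $\Gamma'$ exhaust $\Gamma$.
\end{proof}

\subsection{Entropy controls total curvature}\label{sec: hard}

\begin{proposition}[local bound of total curvature]\label{prop: local}
There is a numerical constant $C_1$ such that every complete CSF $\{M_t\}_{t\in[0,1]}$ satisfies
\[
    \int_{M_1\cap B_1}|\ka|\,ds\le C_1\sup_{t\in[0,1]}\len(M_t\cap B_3).
\]
\end{proposition}

\begin{proof}
Let $D$ be the supremum, which we may assume is finite. Fix $\phi\in C_c^\infty(B_2)$ with $0\le\phi\le1$ and $\phi=1$ on $B_1$, and set $\psi(p,t)=t\,\phi(\ga(p,t))$. The function
\[
    \psi_t+\psi_{ss}=\phi+2t\langle\D\phi,\bk\rangle+t\,\D^2\phi(\bt,\bt)
\]
vanishes wherever $\ga\notin B_2$. It is bounded in absolute value by $C_0f$, where $f=\sqrt{1+\ka^2}$ and $C_0=1+2\sup|\D\phi|+\sup|\D^2\phi|$.

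If $\LL=\mathbb{S}^1$, let $J=\LL$. If $\LL=\R$, let $J$ be a compact interval whose endpoints have the property in Lemma~\ref{lem: energy}(b), so that $\psi$ and $\psi_s$ vanish on $\pa J\times[0,1]$. We use, in order, $\psi(\cdot,0)=0$, Lemma~\ref{lem: pointwise}, two integrations by parts, and Lemma~\ref{lem: energy}(a):
\begin{align*}
    \int_J(\psi fv)(p,1)\,dp
    &=\int_0^1\!\!\int_J(\psi fv)_t\,dp\,dt
    \le\int_0^1\!\!\int_J(\psi_tf+\psi f_{ss})\,ds\,dt\\
    &=\int_0^1\!\!\int_J(\psi_t+\psi_{ss})f\,ds\,dt
    \le C_0\int_0^1\!\!\int_{M_t\cap B_2}(1+\ka^2)\,ds\,dt
    \le19C_0D .
\end{align*}
In the non-compact case, Lemma~\ref{lem: energy}(b) allows us to let $J$ exhaust $\R$. Since $\psi f\ge|\ka|$ on $M_1\cap B_1$, the claim follows with $C_1=19C_0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm: equivalence} and~\ref{thm: main}]
Theorem~\ref{thm: entropy bound}, applied to each $M_t$, gives the first inequality in \eqref{eq: main}. For the second, fix $t_0\in I$ and $R>0$. Because $\cM$ is ancient,
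\[
    \widetilde\ga(p,t)=R^{-1}\ga\big(p,\,t_0+R^2(t-1)\big),\qquad t\in[0,1],
\]
defines a complete CSF. Its time-slices satisfy
\[
    \len(\widetilde M_t\cap B_3)\le\sqrt{4\pi}\,e^{9/4}\,F_{0,1}[\widetilde M_t]\le\sqrt{4\pi}\,e^{9/4}\,\ent[\cM].
\]
By Proposition~\ref{prop: local} and the scale invariance of total curvature,
\[
    \int_{M_{t_0}\cap B_R}|\ka|\,ds\le C\,\ent[\cM],\qquad C=\sqrt{4\pi}\,e^{9/4}\,C_1 .
\]
Letting $R\to\infty$ and taking the supremum over $t_0$ proves Theorem~\ref{thm: main}, and hence Theorem~\ref{thm: equivalence}.
\end{proof}

\section{Application: curves in higher codimension}\label{sec: codim}

The definitions in the introduction make sense for flows $\ga_t=\ga_{ss}=\bk$ in $\R^n$, with $|\bk|$ in place of $|\ka|$ and centers $x_0\in\R^n$.

\begin{theorem}[arbitrary codimension]
The inequalities \eqref{eq: main} hold for every ancient complete smooth immersed CSF in $\R^n$, with $C$ independent of $n$.
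\end{theorem}

\begin{proof}
Only Lemma~\ref{lem: pointwise} needs a new computation. We have $v_t=\langle\bt,\bk_s\rangle v=-|\bk|^2v$, and hence $\pa_t\pa_s=\pa_s\pa_t+|\bk|^2\pa_s$. Applying this to $\ga$ and then to $\bt$ gives
\[
    \bt_t=\bk_s+|\bk|^2\bt,\qquad \bk_t=\bk_{ss}+(|\bk|^2)_s\,\bt+2|\bk|^2\bk .
\]
Write $\bk_s=\bw-|\bk|^2\bt$ with $\bw\perp\bt$. Then $f=\sqrt{1+|\bk|^2}$ satisfies
\[
    ff_t=\langle\bk,\bk_{ss}\rangle+2|\bk|^4,\qquad
    ff_{ss}=\langle\bk,\bk_{ss}\rangle+|\bw|^2+|\bk|^4-f_s^2,
\]
and $|f_s|=|\langle\bk,\bw\rangle|/f\le|\bw|$. Thus $f(f_t-f_{ss})\le|\bk|^4\le|\bk|^2f^2$, which yields $(fv)_t\le f_{ss}\,v$ as before.

The remaining arguments carry over unchanged. If $\zeta$ and $\phi$ are radial with fixed profiles and $|\D^2\phi|$ denotes the operator norm, then none of the constants depends on $n$.
\end{proof}

\end{document}
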